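\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\msvc}{msvc}
\DeclareMathOperator{\sep}{sep}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\parbox{0.95\textwidth}{#1}}\end{center}}

\title{Minimum Sum Vertex Cover via Assignments and Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Minimum Sum Vertex Cover (MSVC) problem, the vertices of a graph are listed in some order, each edge pays the position of its earlier endpoint, and the total payment is to be minimized. Biniaz, De Carufel, Maheshwari, Odak, and Smid proved that MSVC can be solved in $2^{O(k\log k)}+O(n+m)$ time on graphs with $n$ vertices, $m$ edges, and vertex cover number $k$. We give a one-page proof of this theorem: try all placements of the cover in a short prefix, and solve an assignment problem for each.

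We also give short proofs of their other four principal results. These are the approximation ratio $R_\Delta\le(\sqrt\Delta+1)/2$ for maximum degree $\Delta$, the approximation for regular graphs, the separator-based exact algorithm, and planar hardness.

Three of the statements become stronger. The ratio for regular graphs drops from $1.184$ to $1.17$, the running time on planar graphs drops from $2^{O(\sqrt n\log n)}$ to $2^{O(\sqrt n)}$, and hardness holds for planar graphs of maximum degree three.
\end{abstract}

\section{Introduction}

When a cover is built one element at a time, its quality can be measured by how long the covered objects have to wait. The order of the elements then matters as much as their number, and a smallest cover need not be the best one.

For graphs this leads to \textsc{Minimum Sum Vertex Cover} (MSVC), introduced by Feige, Lov\'asz, and Tetali~\cite{FLT}. An \emph{ordering} of a graph $G=(V,E)$ is a bijection $\pi:V\to\{1,\dots,|V|\}$. It covers the edge $uv$ at time $\min\{\pi(u),\pi(v)\}$, and its cost is
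\[
  \cost(\pi):=\sum_{uv\in E}\min\{\pi(u),\pi(v)\}.
\]
The least cost of an ordering is $\msvc(G)$. This paper gives simpler proofs of the results that Biniaz, De Carufel, Maheshwari, Odak, and Smid~\cite{BCMOS} recently obtained for this problem.

\medskip\noindent\textbf{Approximation.}
On general graphs, the ratio $2$ of~\cite{FLT} was lowered to $16/9$ by Bansal, Batra, Farhadi, and Tetali~\cite{BBFT}. On regular graphs, Stankovi\'c~\cite{Sta} obtained $1.225$ by revisiting an algorithm from~\cite{FLT}, and Biniaz et al.\ obtained $1.184$. They also proved that ordering a minimum vertex cover greedily has a ratio $R_\Delta\le(\sqrt\Delta+1)/2$ when all degrees are at most $\Delta$.

\medskip\noindent\textbf{Structured graph classes.}
Biniaz et al.\ solved MSVC in $2^{O(\sqrt n\log n)}$ time on every class that excludes a fixed minor. For planar graphs they proved NP-hardness, and showed that a $2^{o(\sqrt n)}$ time algorithm would contradict the Exponential Time Hypothesis (ETH). Both hardness results rely on a gadget lemma of Cardinal, Fiorini, and Joret~\cite{CFJ}.

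\medskip\noindent\textbf{Parameterized complexity.}
Aute and Panolan~\cite{AP} showed that MSVC is fixed-parameter tractable in the vertex cover number $k$, with a doubly exponential dependence. Liu, Cao, Gai, and Wang~\cite{LCGW} gave a $2^{O(\ell\log\ell)}+O(m)$ time algorithm, where $\ell$ is the time at which the last edge is covered, and proved that $\ell=O(k^{1.5})$ in an optimal ordering. Zhang and Cao~\cite{ZC} improved this to $\ell=O(k\log k)$, which gives the dependence $2^{O(k\log^2k)}$. Biniaz et al.\ reached $2^{O(k\log k)}$. They split an optimal ordering into independent blocks of vertices that cover equally many new edges, and enumerate the ways to distribute the cover among the blocks. A dynamic program then meets the degree demands of the cover by deviating from a default placement of the other vertices. We know of no other proof of this bound. Later work of Aute, K\"ohler, and Panolan~\cite{AKP} concerns different parameters.

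\medskip\noindent\textbf{Our results.}
The abstract of~\cite{BCMOS} announces five results. We regard the parameterized algorithm as the main one, and we reprove all five without assuming any lemma of that paper.

\begin{itemize}[leftmargin=1em]
\item \textbf{Bounded-degree graphs.} The ratio $R_\Delta$ follows from one inequality, which only has to be checked at the corners of a cube; see Theorem~\ref{thm:degree}. This replaces two exchange arguments and an optimization by calculus.

\item \textbf{Regular graphs.} We average over the prefix length instead of selecting one good length. The structural lemma on optimal prefixes is then unnecessary, and the ratio improves to $1.17$; see Theorem~\ref{thm:regular}.

\item \textbf{The parameterized algorithm.} We obtain the running time
\[
  2^{O(k\log k)}+O(n+m)
\]
from one exchange argument and one identity; see Theorem~\ref{thm:main}. There are no blocks, degree demands, or dynamic programs, and the only outside tool is the Hungarian method. Section~\ref{sec:fpt} contains the entire proof and can be read first.

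\item \textbf{Separators.} We tabulate the in-degrees of orientations directly, without guessing a block structure or testing its feasibility. On planar graphs this takes $2^{O(\sqrt n)}$ time; see Theorem~\ref{thm:sep} and Corollary~\ref{cor:planar}.

\item \textbf{Planar hardness.} A linear-size reduction from \textsc{Vertex Cover}, with a closed formula for the optimum, replaces the imported gadget lemma; see Theorem~\ref{thm:hard}.
\end{itemize}
We do not revisit the tightness example in~\cite{BCMOS} or its appendix on general graphs.

\medskip\noindent\textbf{Related techniques.}
The closest predecessor of our parameterized algorithm is that of Liu et al.~\cite{LCGW}. They already guess the positions of a vertex cover, and they score each other vertex by the amount it saves in a given free position. They fill the free positions by branching, at a factorial cost. Our observation is that a single maximum-weight assignment fills them all. The sources of the other ingredients are given where we use them.

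\section{Preliminaries}

Graphs are finite and simple. We write $n=|V|$, $m=|E|$, and $[t]=\{1,\dots,t\}$. The neighbourhood of $v$ is $N(v)$, and $\tau(G)$ is the vertex cover number. Running times refer to the word RAM.

For an orientation $D$ of $G$, let $\rho_D(v)$ be the in-degree of $v$, and let $h_j(D)$ be the number of vertices of in-degree at least $j$. Then $\sum_{j\ge1}h_j(D)=m$. Also $h_1(D)\ge\tau(G)$, since the heads of the edges form a vertex cover. Put
\[
  F(D):=\sum_{j\ge1}\binom{h_j(D)+1}{2}=\frac12\Bigl(m+\sum_{j\ge1}h_j(D)^2\Bigr).
\]
The next lemma is the orientation formulation used for the hardness proof in~\cite{BCMOS}, rewritten as a sum of squares.

\begin{lemma}\label{lem:orient}
We have $\msvc(G)=\min_DF(D)$. Moreover, every ordering that lists the vertices by non-increasing in-degree in $D$ costs at most $F(D)$.
\end{lemma}

\begin{proof}
In the sum $\sum_v\pi(v)\rho_D(v)$, each edge contributes the position of its head. So for fixed $\pi$, its minimum over $D$ is $\cost(\pi)$. For fixed $D$,
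\[
  \sum_v\pi(v)\rho_D(v)=\sum_{j\ge1}\ \sum_{v:\,\rho_D(v)\ge j}\pi(v)\ \ge\ \sum_{j\ge1}\bigl(1+\dots+h_j(D)\bigr)=F(D),
\]
with equality when $\pi$ lists the vertices by non-increasing in-degree. This proves the second claim, and minimizing over both $\pi$ and $D$ proves the first.
\end{proof}

\section{MSVC on Bounded-Degree Graphs via Convexity}

Let $C$ be a minimum vertex cover of $G$. The algorithm of~\cite{BCMOS} repeatedly appends an unused vertex of $C$ that meets the most uncovered edges, and then appends $V\setminus C$. Call the resulting ordering $\pi_C$. For an integer $\Delta\ge2$, let
\[
  R_\Delta:=\max_{k\in[\Delta]}\frac{k(\Delta-1)}{\Delta-1+(k-1)^2}.
\]

\begin{theorem}\label{thm:degree}
If $G$ has maximum degree at most $\Delta\ge2$, then $\cost(\pi_C)\le R_\Delta\msvc(G)$. Furthermore, $R_\Delta\le(\sqrt\Delta+1)/2$.
\end{theorem}

\begin{proof}
Taking $k=1$ gives $R_\Delta\ge1$. Since $k\le1+(k-1)^2$ for every integer $k$, we also have $R_\Delta\le\Delta-1$. We claim that for $K\ge0$ and $x_1,\dots,x_\Delta\in[0,K]$,
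\begin{equation}\label{eq:cube}
  \sum_jx_j^2\le R_\Delta\Bigl(K^2+\frac{(\sum_jx_j-K)^2}{\Delta-1}\Bigr).
\end{equation}
The left side minus the right side is convex in each $x_j$, because the coefficient of $x_j^2$ is $1-R_\Delta/(\Delta-1)\ge0$. It therefore suffices to consider $x\in\{0,K\}^\Delta$. If $x=0$, then \eqref{eq:cube} is trivial. If $x$ has $k\ge1$ nonzero coordinates, then it holds by the definition of $R_\Delta$.

Let $D^*$ minimize $F$, and set $K=h_1(D^*)\ge|C|$. Let $D$ direct each edge to its earlier endpoint in $\pi_C$. By the greedy rule, the in-degrees of $D$ are non-increasing along $\pi_C$, so $\cost(\pi_C)\le F(D)$. All heads in $D$ lie in $C$, so $h_j(D)\le K$ for every $j$. Apply \eqref{eq:cube} with $x_j=h_j(D)$, and then apply Cauchy--Schwarz to $h_2(D^*),\dots,h_\Delta(D^*)$, whose sum is $m-K$:
\[
  \sum_jh_j(D)^2\le R_\Delta\Bigl(K^2+\frac{(m-K)^2}{\Delta-1}\Bigr)\le R_\Delta\sum_jh_j(D^*)^2 .
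\]
As $R_\Delta\ge1$, this gives $F(D)\le R_\Delta F(D^*)=R_\Delta\msvc(G)$.

Finally, $(\Delta-1+(k-1)^2)/k=\Delta/k+k-2\ge2(\sqrt\Delta-1)$, so $R_\Delta\le(\sqrt\Delta+1)/2$.
\end{proof}

The lower bound on the optimum that Cauchy--Schwarz supplies here was derived by other means in~\cite{LCGW,BCMOS}.

\section{MSVC on Regular Graphs via Averaging}

Let $G$ be $d$-regular with $d\ge1$. For $S\subseteq V$, let $u(S)$ be the fraction of the edges that have no endpoint in $S$. We keep the algorithm of~\cite{BCMOS}, without its greedy step, and change the analysis. In particular, we call the same subroutine.

\begin{theorem}[Raghavendra and Tan~\cite{RT}; constant from Austrin and Stankovi\'c~\cite{AS}]\label{thm:rt}
Let $\beta=0.929$. Given a graph and $k\in[n]$, one can find in polynomial time $k$ vertices that cover at least $\beta$ times as many edges as any $k$ vertices do.
\end{theorem}

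This subroutine uses randomized rounding, so its guarantee and ours hold with high probability. All other steps are deterministic. The next lemma is the two-phase bound of~\cite{BCMOS}, which adapts an argument from~\cite{FLT}.

\begin{lemma}\label{lem:twophase}
Given $S\subseteq V$ with $|S|=xn$, one can find in polynomial time an ordering $\pi$ with
\[
  \frac{\cost(\pi)}{mn}\le\frac{2x-x^2+u(S)}{3}+\frac1{2n}.
\]
\end{lemma}

\begin{proof}
Write $u=u(S)$. The degrees in $S$ sum to $2xm$, so the fractions of edges with two, one, and no endpoints in $S$ are $2x-1+u$, $2-2x-2u$, and $u$. List $S$ in uniformly random order, and then $V\setminus S$ in uniformly random order. The smaller of two distinct random elements of $[t]$ has mean $(t+1)/3$. Hence the three kinds of edges have expected cover times $(xn+1)/3$, $(xn+1)/2$, and $xn+(n-xn+1)/3$. The expectation of $\cost(\pi)/(mn)$ is thus at most
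\[
  (2x-1+u)\frac x3+(2-2x-2u)\frac x2+u\,\frac{1+2x}3+\frac1{2n}=\frac{2x-x^2+u}3+\frac1{2n}.
\]
Now fix the positions from left to right without increasing the conditional expectation. That expectation is computed edge by edge, using the same formulas on the unfilled positions.
\end{proof}

\algbox{\textbf{Algorithm \textsc{Best-Split}$(G)$.}
If $n<24000$, solve the instance by exhaustive search. Otherwise, for each $k\in[n]$, compute a $k$-set $S_k$ by Theorem~\ref{thm:rt} and turn it into an ordering by Lemma~\ref{lem:twophase}. Output the cheapest of these orderings.}

\begin{theorem}\label{thm:regular}
\textsc{Best-Split} is a polynomial-time $1.17$-approximation for MSVC on regular graphs.
\end{theorem}

\begin{proof}
Assume $n\ge24000$. Let $\ALG$ and $\OPT$ be the cost of the output and the optimum cost, both divided by $mn$. For $x\in[0,1]$, let $g(x)$ be the fraction of edges left uncovered by the first $\lfloor xn\rfloor$ vertices of a fixed optimal ordering. An edge covered at time $t$ is counted in $g(x)$ exactly when $x<t/n$, so $\OPT=\int_0^1g$. Regularity gives $g(x)\ge\max\{0,1-2x\}$. Hence
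\begin{equation}\label{eq:g}
  \OPT\ge\frac14\qquad\text{and}\qquad\int_{1/3}^{3/5}g\le\OPT-\int_0^{1/3}(1-2x)\,dx=\OPT-\frac29 .
\end{equation}
For $x\in[1/3,3/5]$ and $k=\lfloor xn\rfloor$, Theorem~\ref{thm:rt} gives $u(S_k)\le1-\beta+\beta g(x)$. Since $2x-x^2$ is increasing on $[0,1]$, Lemma~\ref{lem:twophase} yields
\[
  3\,\ALG\le2x-x^2+1-\beta+\beta g(x)+\frac3{2n}.
\]
Average this over the interval $[1/3,3/5]$. Its length is $4/15$, and the mean of $2x-x^2$ on it is $479/675$. By the second part of \eqref{eq:g},
\[
  3\,\ALG\le\frac{15\beta}4\,\OPT+\frac{1154}{675}-\frac{11\beta}6+\frac3{2n}\le3.48375\,\OPT+0.0065+\frac3{2n}.
\]
Since $1\le4\,\OPT$, the right side is at most $(3.50975+6/n)\,\OPT\le3.51\,\OPT$.
\end{proof}

\noindent\emph{Remark.}
The constant $0.929$ in~\cite{AS} is evaluated numerically. With the rounded value $\beta=0.92$, the same computation gives the ratio $1.181$, which is still below $1.184$.

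\section{An Exact Parameterized Algorithm via Assignment}\label{sec:fpt}

Let $X$ be a vertex cover of size $k\ge1$, let $I:=V\setminus X$, and put $L:=\min\{n,k^3+2k\}$. Every vertex of $I$ has all its neighbours in $X$.

\medskip\noindent\textbf{The cover fits in a short prefix.}
Sharper versions of the following lemma are known~\cite{LCGW,ZC}, also by comparison with an ordering that switches to the cover. Any polynomial bound is enough for us, and this allows a very short argument.

\begin{lemma}\label{lem:prefix}
Some optimal ordering places all of $X$ in the first $L$ positions.
\end{lemma}

\begin{proof}
We may assume $n>k^3+2k$. Let $\pi$ be optimal, and cut its first $k(k+1)$ positions into $k+1$ intervals of length $k$. One of them, say $\{t+1,\dots,t+k\}$ with $t\le k^2$, contains no vertex of $X$. Let $\pi'$ keep the first $t$ vertices of $\pi$, continue with the remaining vertices of $X$, and end with all others. Then $\pi'$ covers every edge by time $t+k$.

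Edges that $\pi$ covers before the interval keep their cover times. At most $k^2$ edges are covered by $\pi$ within the interval, because vertices of $I$ have degree at most $k$, and each of these edges is delayed by at most $k-1$. Every other edge is covered earlier in $\pi'$. If $\pi$ covered some edge after time $k^3+k$, this edge alone would gain more than $k^3-t\ge k^2(k-1)$, and $\pi'$ would be cheaper than $\pi$.

So the first $k^3+k$ vertices of $\pi$ cover all edges. The order of the later vertices does not affect the cost, and we list those in $X$ first.
\end{proof}

\noindent\textbf{Filling the free positions.}
Fix an injection $p:X\to[L]$, and let $Q_p:=[L]\setminus p(X)$ be the set of \emph{free} positions. For $v\in I$ and a position $t$, define
\begin{align*}
  B_p&:=\sum_{xy\in E:\ x,y\in X}\min\{p(x),p(y)\}+\sum_{x\in X}p(x)\,|N(x)\cap I|,\\
  w_p(v,t)&:=\sum_{x\in N(v)}\max\{0,\,p(x)-t\}.
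\end{align*}
Thus $B_p$ is the cost if every edge waits for an endpoint in $X$, and $w_p(v,t)$ is the amount saved by putting $v$ in position $t$. The latter is the score used by Liu et al.~\cite{LCGW}.

\begin{lemma}\label{lem:identity}
Every ordering $\pi$ that extends $p$ satisfies
\[
  \cost(\pi)=B_p-\sum_{t\in Q_p}w_p(\pi^{-1}(t),t).
\]
\end{lemma}

\begin{proof}
An edge $xv$ with $x\in X$ and $v\in I$ is covered at time $p(x)-\max\{0,p(x)-\pi(v)\}$, and all other edges lie inside $X$. Summing gives $\cost(\pi)=B_p-\sum_{v\in I}w_p(v,\pi(v))$. The terms with $\pi(v)>L$ vanish.
\end{proof}

Finding the best extension of $p$ is therefore an \emph{assignment problem}: given an integer weight for each pair of a position and a vertex, choose distinct vertices for the positions so as to maximize the total weight. The Hungarian method solves this problem in polynomial time~\cite{Kuhn,Munkres}. To keep the dependence on the graph size linear, we group the vertices of $I$ by neighbourhood, as in~\cite{AP,BCMOS}.

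\algbox{\textbf{Algorithm \textsc{Place-and-Assign}$(G,X)$.}
\begin{enumerate}[leftmargin=2em,itemsep=0.2em,topsep=0.3em]
\item Group the vertices of $I$ by neighbourhood. Form $I'$ by keeping $L$ vertices of each group, or the whole group if it is smaller.
\item For each injection $p:X\to[L]$, find an injection $f_p:Q_p\to I'$ that maximizes $W_p:=\sum_{t\in Q_p}w_p(f_p(t),t)$.
\item Choose $p$ minimizing $B_p-W_p$. Fill the first $L$ positions according to $p$ and $f_p$, and append the remaining vertices.
\end{enumerate}}

\begin{theorem}\label{thm:main}
Given a graph and a vertex cover of size $k$, an optimal MSVC ordering can be computed in $2^{O(k\log k)}+O(n+m)$ time. If no cover is given, the same bound holds with $k=\tau(G)$.
\end{theorem}

\begin{proof}
An injection $Q_p\to I$ uses at most $L$ vertices of each group, and vertices in the same group have the same weights. So restricting $I$ to $I'$ does not change the maximum weight. Every such injection, together with $p$, extends to an ordering. By Lemma~\ref{lem:identity}, $B_p-W_p$ is therefore the least cost of an ordering that extends $p$. By Lemma~\ref{lem:prefix}, the output is optimal.

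Step~1 is a bucket sort on the $k$-bit masks of the neighbourhoods and takes $2^{O(k)}+O(n+m)$ time. (If a mask does not fit in a word, then $n\le2^k$, and the first term covers the work.) In the same time we record the edges inside $X$ and the numbers $|N(x)\cap I|$. There are at most $L^k$ injections $p$, and $|I'|\le2^kL$. Computing all $B_p$, $f_p$, and $W_p$ thus takes time
\[
  L^k\,(2^kL)^{O(1)}=2^{O(k\log k)}.
\]
Only one ordering is written out, in $O(n)$ time.

If no cover is given, use the endpoints of a maximal matching. They are found in linear time and form a vertex cover of size at most $2\tau(G)$. If the matching is empty, every ordering is optimal.
\end{proof}

\section{An Exact Algorithm via Separators and Orientations}

A \emph{balanced separator} of a graph on a vertex set $U$ is the part $S$ of a partition $U=A\cup S\cup C$ in which $|A|,|C|\le2|U|/3$ and no edge joins $A$ to $C$. Suppose that each $r$-vertex subgraph of $G$ has one of size at most $\sep(r)$, where $\sep$ is non-decreasing. As in~\cite{BCMOS}, we add up these sizes over the levels of a recursion:
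\[
  \Lambda(n):=\sum_{0\le i\le\log_{3/2}n}\sep\bigl(\lceil(2/3)^in\rceil\bigr).
\]

By Lemma~\ref{lem:orient}, it suffices to list the multisets of in-degrees that orientations of $G$ can have. We do so by the usual dynamic programming over separators. Counting degree sequences as integer partitions is an idea from~\cite{BCMOS}.

For $U\subseteq V$, let $E_U$ be the set of edges with at least one endpoint in $U$. The \emph{signature} of an orientation of $E_U$ is a pair. Its first member is the multiset of positive in-degrees of the vertices in $U$. Its second member is the vector indexed by $V$ that records the in-degrees outside $U$ and is zero on $U$. The following procedure lists all signatures. After each operation it removes duplicates, keeping one witness orientation for each pair.

\algbox{\textbf{Algorithm \textsc{Signatures}$(U)$.}
If $U=\varnothing$, return the single pair $(\varnothing,\mathbf 0)$. Otherwise split $G[U]$ into $A$, $S$, $C$ by a smallest balanced separator $S$, and recurse on $A$ and $C$.
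\begin{enumerate}[leftmargin=2em,itemsep=0.2em,topsep=0.3em]
\item Combine each signature for $A$ with each signature for $C$, adding the multisets and adding the vectors.
\item For each edge $vv'\in E_U\setminus(E_A\cup E_C)$ in turn, replace every pair by two copies. Add $1$ to the entry of $v$ in one copy and to the entry of $v'$ in the other.
\item In every pair, move the positive entries indexed by $S$ from the vector to the multiset.
\end{enumerate}}

\begin{theorem}\label{thm:sep}
An optimal MSVC ordering of $G$ can be computed in time and space $2^{O(\Lambda(n)\log n+\sqrt m)}$.
\end{theorem}

\begin{proof}
No edge joins $A$ to $C$. Hence $E_A$ and $E_C$ are disjoint, and their orientations determine the in-degrees in $A$ and in $C$, respectively. Steps~1 and~2 thus account for all orientations of $E_U$, and step~3 produces their signatures. For $U=V$ the signature determines $F$. We take a witness that minimizes $F$ and sort by in-degree, which is optimal by Lemma~\ref{lem:orient}.

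In the call for $U$, let $Z$ be the union of $S$ and the separators of all ancestor calls. Every edge leaving $U$ ends in $Z$, so all vectors in this call vanish outside $Z$. Each multiset is a partition of an integer at most $m$, and there are $2^{O(\sqrt m)}$ such partitions~\cite{HR}. The number of distinct pairs at any moment is therefore at most
\begin{equation}\label{eq:table}
  2^{O(\sqrt m)}\prod_{v\in Z}(\deg(v)+1).
\end{equation}
A call at depth $i$ has $|U|\le(2/3)^in$, so $|Z|\le\Lambda(n)$ and the product is at most $n^{\Lambda(n)}$. There are $O(n\log n)$ calls, and steps 1--3 take time polynomial in $n$ and \eqref{eq:table}. Each separator can be found by exhaustive search in $n^{\sep(n)+O(1)}$ time.
\end{proof}

\begin{corollary}\label{cor:planar}
MSVC can be solved in time and space $2^{O(\sqrt n\log n)}$ on graphs of bounded genus or with a fixed excluded minor, $2^{O(t\log^2n+\sqrt{tn})}$ on graphs of treewidth $t\ge1$, and $2^{O(\sqrt n)}$ on planar graphs.
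\end{corollary}

\begin{proof}
Graphs of bounded genus exclude a fixed minor. Graphs excluding a fixed minor have $m=O(n)$ and $\sep(r)=O(\sqrt r)$~\cite{AST}. Graphs of treewidth $t$ have $m\le tn$ and $\sep(r)\le t+1$~\cite{Cygan}. This gives the first two bounds.

For the third we use a theorem of Djidjev~\cite{Djidjev}: a planar graph with nonnegative vertex costs $c(v)$ has a balanced separator of total cost $O\bigl((\sum_vc(v)^2)^{1/2}\bigr)$, and one can be found in linear time. Run the algorithm with these separators, for $c(v)=\lceil\log_2(\deg_G(v)+1)\rceil$. Since $c(v)^2=O(\sqrt{\deg_G(v)})$, Cauchy--Schwarz gives $\sum_{v\in U}c(v)^2=O(\sqrt{|U|m})$. A separator at depth $i$ thus costs $O((2/3)^{i/4}\sqrt n)$. Summing over $i$, each set $Z$ costs $O(\sqrt n)$, so \eqref{eq:table} is $2^{O(\sqrt n)}$.
\end{proof}

\section{Hardness of Subcubic Planar MSVC}

Our reduction combines Poljak's double subdivision of edges~\cite{Poljak} with the padding by isolated edges used in~\cite{FLT}. Let $H$ be a graph with $q$ vertices and maximum degree at most three. Subdivide each edge twice, and attach pendant paths of length two to the original vertices until each has degree three. Call the original vertices \emph{centres}, and call the three neighbours of a centre its \emph{ports}. The edges that avoid the centres form a perfect matching $M$ of the other vertices, with $|M|\le3q$. Add isolated edges to the graph and to $M$ until $|M|=6q$. The resulting graph $G_H$ has $13q$ vertices, $9q$ edges, and maximum degree three. It is planar whenever $H$ is.

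\begin{lemma}\label{lem:formula}
$\msvc(G_H)=(45q^2+9q)/2+3\,\tau(H)^2$.
\end{lemma}

\begin{proof}
Write $\tau=\tau(H)$. Given an orientation of $G_H$, let $Y$ be the set of vertices of positive in-degree, and put $t:=h_1-6q$ and $s:=h_3$. Since $Y$ meets every edge of $M$, the number $t$ counts the centres in $Y$ plus the edges of $M$ that lie inside $Y$. Only centres have degree three, so $s\le t$. If neither end of an edge of $H$ is in $Y$, then both ports subdividing it are in $Y$. The centres in $Y$, together with one end of each such edge, form a vertex cover of $H$, so $t\ge\tau$. Using also $q\ge\tau$, we get
\begin{align*}
  h_1^2+h_2^2+h_3^2&=(6q+t)^2+(3q-t-s)^2+s^2\\
  &=45q^2+6\bigl(ts+q(t-s)\bigr)+2(t-s)^2\ \ge\ 45q^2+6\tau t\ \ge\ 45q^2+6\tau^2 .
\end{align*}

Equality holds when $s=t=\tau$. To achieve this, take a minimum vertex cover $C$ of $H$. Direct the three edges at a centre towards it if it is in $C$, and away from it otherwise. Each edge of $M$ contains at most one port of a centre outside $C$. Direct the edge to that port if there is one, and arbitrarily otherwise. Then $Y$ consists of $C$ and the heads of $M$, so $s=t=\tau$. The formula follows from Lemma~\ref{lem:orient}.
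\end{proof}

\begin{theorem}\label{thm:hard}
Deciding whether $\msvc(G)$ is at most a given integer is NP-complete on planar graphs of maximum degree three. A $2^{o(\sqrt n)}$ time algorithm for this problem would contradict ETH.
\end{theorem}

\begin{proof}
An ordering certifies membership in NP. Planar \textsc{Vertex Cover} is NP-hard~\cite{GJS}, and a $2^{o(\sqrt n)}$ time algorithm for it would contradict ETH~\cite[Chapter~14]{Cygan}. It remains to give a reduction from this problem with linear blow-up.

We first lower the degrees by the standard vertex splitting. While the plane input graph has a vertex $v$ of degree at least four, move two consecutive edges at $v$ to a new vertex $v'$, and add a path $vzv'$ through another new vertex $z$. This preserves planarity and lowers the degree of $v$. It also raises the vertex cover number by exactly one. Indeed, an old cover extends by $v'$ if it contains $v$, and by $z$ otherwise. Conversely, a new cover either contains at least two of $v,z,v'$, which we replace by $v$, or contains only $z$ among them, which we delete.

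After linearly many splits we have a planar graph $H$ of maximum degree at most three. The graph $G_H$ has linear size, and by Lemma~\ref{lem:formula}, for every integer $b\ge0$, we have $\tau(H)\le b$ if and only if $\msvc(G_H)\le(45q^2+9q)/2+3b^2$.
\end{proof}

\noindent\emph{Remark.}
Since~\cite{BCMOS} appeared, refutations of ETH have been announced; see~\cite{MIT}. The reduction above is unconditional, so it transfers lower bounds for planar \textsc{Vertex Cover} under other hypotheses as well.

\end{document}
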